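\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title[Finite sections of direct products]{On finite sections of direct products\\ and a problem of Kov\'acs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{section, direct product, dihedral group, central extension, Dehn filling}

\begin{document}

\begin{abstract}
Let $D$ be a nontrivial finite group. We determine when $D$ has the property that, for all groups $A$ and $B$, if $D$ is a section of $A \times B$, then it is a section of $A$ or of $B$. This happens exactly when $D$ has a unique minimal normal subgroup $M$, and either $M$ is non-abelian or $D/M$ is cyclic. In particular, the dihedral group of order $18$ does not have the property, which answers a question of Kov\'acs from 1982 (Problem 8.23 of the Kourovka Notebook). For this group, we give an explicit soluble counterexample of the least possible derived length. We also show that no non-cyclic $p$-group has the property, even when $A$ and $B$ are required to be finite.
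\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $D$ and $G$ be groups. Recall that $D$ is a \emph{section} of $G$ if it is a homomorphic image of a subgroup of $G$. A direct product can have sections that occur in neither of its factors, and we are interested in the finite groups that never arise in this way.

\begin{defn}
\label{def:prime}
Let $\mathcal{C}$ be a class of groups. A nontrivial finite group $D$ is \emph{prime for $\mathcal{C}$} if, whenever $A, B \in \mathcal{C}$ and $D$ is a section of $A \times B$, the group $D$ is a section of $A$ or of $B$. We call $D$ \emph{prime} if it is prime for the class of all groups.
\end{defn}

Equivalently, $D$ is prime if the groups with no section isomorphic to $D$ form a class that is closed under finite direct products. Observe that if $D$ has distinct minimal normal subgroups $M_1$ and $M_2$, then it embeds in $D/M_1 \times D/M_2$. Thus a prime group must be \emph{monolithic}, i.e., it must have a unique minimal normal subgroup, called its \emph{monolith}.

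We first review what is known about this property. It goes back to the work of Kov\'acs and Newman \cite{KN} on varieties of groups, from which it follows that a finite group with a non-abelian monolith is prime (see also \cite[\S7.4]{RS}). Cyclic groups of prime power order are also easily seen to be prime. Other groups with an abelian monolith are harder to handle, and in 1982, Kov\'acs \cite[Problem 8.23]{kourovka} asked whether the dihedral group of order $18$ is prime. Vasil'ev and Skresanov \cite{VS} proved that this group is prime for the class of locally finite groups. As far as we know, the problem has remained open in general. Our first theorem gives a negative answer. Here, $D_{2n}$ denotes the dihedral group of order $2n$.

\begin{thm}
\label{thm:dihedral}
Let $p$ be an odd prime.
\begin{enumerate}[label={(\roman*)}]
\item \label{dih1} There is a $2$-generator soluble group $B$ of derived length $3$ such that $D_{2p^2}$ is a section of $B \times B$, but not of $B$.
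\item \label{dih2} The group $D_{2p^2}$ is prime for the class of metabelian groups.
\end{enumerate}
\end{thm}

Our main theorem, proved in \S\ref{sec:main}, answers Kov\'acs' question with an arbitrary finite group in place of $D_{18}$.

\begin{thm}
\label{thm:main}
A nontrivial finite group $D$ is prime if and only if it is monolithic, with monolith $M$ say, and either $M$ is non-abelian or $D/M$ is cyclic.
\end{thm}

For example, $S_3$, $A_4$ and $S_5$ are prime, while $S_4$ and $\mathrm{SL}(2,3)$ are not. If $n \ge 3$, then $D_{2n}$ is prime exactly when $n$ is a prime number. The substance of the theorem is its ``only if'' part, which we deduce from a more general result. If $M$ is a normal subgroup of $D$ and $x \in D$, then we write $M \rtimes_x \Z$ for the semidirect product in which a generator of $\Z$ acts on $M$ as $x$ does.

\begin{thm}
\label{thm:construction}
Let $M$ be an abelian normal subgroup of a finite group $D$. Then there are finitely generated groups $A$ and $B$ such that:
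\begin{enumerate}[label={(\roman*)}]
\item $D$ is a section of $A \times B$; and
\item each finite section of $A$ or of $B$ is a section of $D/M$, or of $M \rtimes_x \Z$ for some $x \in D$.
\end{enumerate}
\end{thm}

Groups that are prime for the class of finite groups have also been studied. They are called \emph{$\times$-prime} in finite semigroup theory \cite{RS}, \emph{Rhodes-prime with respect to direct products} by Bergman \cite{bergman}, and \emph{sectionally indecomposable} by Lucchini and Otmen \cite{LO}. The last two authors are mainly concerned with primitive monolithic groups. In \cite[\S5]{LO}, they exhibit some $p$-groups without the property, but leave the case of general $p$-groups open. We settle this case as well.

\begin{thm}
\label{thm:pgroups}
A nontrivial finite $p$-group is prime for the class of finite groups if and only if it is cyclic.
\end{thm}

The paper is organised as follows. In \S\ref{sec:subdirect}, we prove the ``if'' part of Theorem \ref{thm:main}, together with Theorem \ref{thm:dihedral}\ref{dih2}. In \S\ref{sec:central}, we use explicit central extensions to prove Theorems \ref{thm:dihedral}\ref{dih1} and \ref{thm:pgroups}. Both of these sections are elementary. Next, \S\ref{sec:hyperbolic} sets out the results that we need on quotients of hyperbolic groups. We apply these in \S\ref{sec:main} to remove unwanted finite sections one at a time, and so prove Theorems \ref{thm:construction} and \ref{thm:main}.

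\section{Finite quotients of subdirect products}
\label{sec:subdirect}

This section contains our positive results. Note that if $D$ is a section of $A \times B$, then there is an epimorphism $\pi$ onto $D$ from a subgroup $G$ of $A \times B$, and that $G$ can be taken to be finitely generated when $D$ is finite. The first paragraph of the following proof is the classical argument for a non-abelian monolith.

\begin{prop}
\label{prop:positive}
Let $D$ be a finite monolithic group with monolith $M$. If $M$ is non-abelian or $D/M$ is cyclic, then $D$ is prime.
\end{prop}

\begin{proof}
Let $G \le A \times B$, let $\pi : G \to D$ be an epimorphism, and suppose for a contradiction that $D$ is a section of neither $A$ nor $B$. Let $N_1$ and $N_2$ be the kernels of the projections of $G$ to $A$ and to $B$. Then $N_1 \cap N_2 = 1$, and so $[N_1,N_2] = 1$. As $\pi$ factors through neither projection, $\pi(N_1)$ and $\pi(N_2)$ are nontrivial normal subgroups of $D$. Both therefore contain $M$, and hence $M$ is abelian.

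It follows that $D = M\langle \pi(g) \rangle$ for some $g \in G$. Suppose first that $Z(D) \ne 1$. Then $M \le Z(D)$, and so $D$ is abelian. Being monolithic, $D$ is cyclic of prime power order. Now, the order of $g$ is infinite or divisible by $|D|$, and so the same holds for one of the two components of $g$. Thus $D$ is a section of $A$ or of $B$, a contradiction.

Hence $Z(D) = 1$. Let $H := N_1 \langle g \rangle$, so that $\pi(H) = D$ and $H' \le N_1$. Then
\[ [H \cap N_2, H] \le N_2 \cap N_1 = 1, \]
and so $\pi(H \cap N_2) \le Z(D) = 1$. Therefore, $D$ is a quotient of $H/(H \cap N_2)$, which embeds in $B$. This is again a contradiction.
\end{proof}

\begin{prop}
\label{prop:metabelian}
Let $p$ be an odd prime. Then $D := D_{2p^2}$ is prime for the class of metabelian groups.
\end{prop}

\begin{proof}
Let $A$ and $B$ be metabelian, let $G \le A \times B$ be finitely generated, and let $\pi : G \to D$ be an epimorphism. We may assume that $G$ projects onto $A$ and onto $B$. The ring $\Lambda := \Z[G/G']$ is commutative and Noetherian, and $G'$ is a finitely generated $\Lambda$-module, which we write additively. The modules $A'$, $B'$ and $D'$ are quotients of $G'$, and $G'$ embeds in $A' \oplus B'$.

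Choose $g \in G$ such that $\pi(g)$ is a reflection. The annihilator $\mathfrak{m}$ of $D'/pD'$ is a maximal ideal of $\Lambda$ that contains $p$ and $g+1$. The nonzero module $pD'$ is annihilated by $\mathfrak{m}$, and so its localisation at $\mathfrak{m}$ is nonzero. Hence $(pG')_{\mathfrak{m}} \ne 0$, and we may assume that $(pA')_{\mathfrak{m}} \ne 0$. By Krull's Intersection Theorem, there is an integer $k$ such that $pA' \not\subseteq \mathfrak{m}^k A'$. Thus the finite abelian $p$-group $U := A'/\mathfrak{m}^k A'$ has an element $u$ of order $p^2$.

Since $g + 1$ acts nilpotently on $U$, the automorphism $-g$ of $U$ has order a power $q$ of $p$. As $q$ is odd, the image $h$ of $g^q$ in $A/\mathfrak{m}^k A'$ inverts $U$. In particular, $\langle u \rangle \cap \langle h \rangle = 1$, and so $\langle u, h \rangle/\langle h^2 \rangle \cong D$. Therefore, $D$ is a section of $A$.
\end{proof}

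\section{Central extensions}
\label{sec:central}

Here, we construct the explicit examples announced in \S\ref{sec:intro}. We begin with a central extension of the base group of $C_p \wr \Z$. The use of shift-invariant commutator relations to build finitely generated soluble groups is due to P.~Hall \cite{hall}. To prescribe $p$-th powers as well as commutators, we factor out the graph of an equivariant map, a device used for finite $p$-groups of class $2$ in \cite{freedman} and \cite{GPS}.

Until the end of the proof of Theorem \ref{thm:dihedral}, we fix the following objects:
\begin{itemize}
\item $p$ is an odd prime, and $T := \{k! + k \mid k \ge 1\}$;
\item $U$ is the free abelian group with basis $\{e_i \mid i \in \Z\}$;
\item $\sigma$ is the automorphism of $U$ with $\sigma e_i = e_{i+1}$;
\item $\lambda : U \to \Z$ is the homomorphism with $\lambda(e_i) = (-1)^i$; and
\item $\omega : U \times U \to \F_p$ is the alternating bilinear map such that, for $i < j$, the value $\omega(e_i,e_j)$ is $(-1)^i$ if $j - i \in T$, and $0$ otherwise.
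\end{itemize}
Observe that, for all $u, v \in U$,
\begin{equation}
\label{eq:shift}
\lambda(\sigma u) = -\lambda(u) \quad \text{and} \quad \omega(\sigma u, \sigma v) = -\omega(u,v).
\end{equation}
The next lemma is the reason for our choice of $T$.

\begin{lem}
\label{lem:generic}
Let $u \in U \setminus pU$, and let $m$ be a positive integer. Then $\omega(u, \sigma^n u) \ne 0$ for some positive multiple $n$ of $m$.
\end{lem}

\begin{proof}
Modulo $pU$, we can write $u = \sum_{i=r}^s u_i e_i$, with $u_r$ and $u_s$ not divisible by $p$. Let $\ell := s - r$. Choose $k \ge m$, with $k \equiv \ell \pmod m$, so large that $\tau := k! + k$ exceeds the preceding element of $T$ by more than $2\ell$. Then $n := \tau - \ell$ is a positive multiple of $m$. For $r \le i, j \le s$, the integer $j + n - i$ is positive and lies between $\tau - 2\ell$ and $\tau$. It therefore belongs to $T$ only when $(i,j) = (r,s)$. Hence
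\[ \omega(u, \sigma^n u) = \sum_{i,j} u_i u_j \, \omega(e_i, e_{j+n}) = (-1)^r u_r u_s \ne 0. \qedhere \]
\end{proof}

Let $E$ be the group with underlying set $U \times \F_p$ and multiplication
\begin{equation}
\label{eq:mult}
(u,\alpha)(v,\beta) := (u+v, \alpha + \beta + \omega(u,v)).
\end{equation}
The set $Y := \{(pu, -\lambda(u)) \mid u \in U\}$ is a central subgroup of $E$. Let $P := E/Y$, and let $z := (0,1)Y$. Since $U$ is torsion-free, the central element $z$ has order $p$. If $x = (u,\alpha)Y$ and $y = (v,\beta)Y$, then \eqref{eq:mult} and the definition of $Y$ give
\begin{equation}
\label{eq:powcomm}
x^p = z^{\lambda(u)} \quad \text{and} \quad [x,y] = z^{2\omega(u,v)}.
\end{equation}
In particular, $P$ has nilpotency class $2$ and exponent $p^2$. By \eqref{eq:shift}, the map $(u,\alpha) \mapsto (\sigma u, -\alpha)$ is an automorphism of $E$ that preserves $Y$. We define
\[ B := P \rtimes \langle t \rangle, \]
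where $t$ has infinite order and acts on $P$ via this automorphism.

\begin{prop}
\label{prop:notsection}
The group $D := D_{2p^2}$ is not a section of $B$.
\end{prop}

\begin{proof}
Suppose that $H \le B$, and that $\varphi : H \to D$ is an epimorphism. The cyclic group $D'$ has order $p^2$, and consists of the $p$-elements of $D$. Since $H \cap P$ is a $p$-group containing $H'$, we have $\varphi(H \cap P) = D'$. Choose $x = (u,\alpha)Y \in H \cap P$ such that $\varphi(x)$ has order $p^2$. Then $\varphi(x^p) \ne 1$, and so \eqref{eq:powcomm} implies that $u \notin pU$, that $z \in H$, and that $\varphi(z) \ne 1$.

As $D$ is not a $p$-group, $H$ contains an element $g \in Pt^m$ for some $m > 0$. By Lemma \ref{lem:generic}, there is an integer $k$ with $\omega(u, \sigma^{mk}u) \ne 0$. The element $y := g^{-k} x g^k$ of $H \cap P$ has the form $(\sigma^{mk}u, \beta)Y$, and hence $[x,y]$ generates $\langle z \rangle$, by \eqref{eq:powcomm}. However, $\varphi(x)$ and $\varphi(y)$ both lie in the abelian group $D'$. Thus $\varphi(z) = 1$, a contradiction.
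\end{proof}

\begin{prop}
\label{prop:section}
The group $D_{2p^2}$ is a section of $B \times B$.
\end{prop}

\begin{proof}
Let $Q$ be the subgroup $\{((u,\alpha),(-u,\beta)) \mid u \in U,\ \alpha, \beta \in \F_p\}$ of $E \times E$, and define $\psi : Q \to \Z/p^2\Z$ by
\[ \psi\big((u,\alpha),(-u,\beta)\big) := 2\lambda(u) + p(\alpha - \beta). \]
Since $\omega(-u,-v) = \omega(u,v)$, it follows from \eqref{eq:mult} that $\psi$ is a homomorphism. It is surjective, as $\lambda(e_0) = 1$ and $p$ is odd. Each element of $Q \cap (Y \times Y)$ has the form $((pu,-\lambda(u)),(-pu,\lambda(u)))$, and $\psi$ maps this to $2p\lambda(u) - 2p\lambda(u) = 0$. Hence $\psi$ induces an epimorphism $\bar\psi$ onto $\Z/p^2\Z$ from the image $\bar Q$ of $Q$ in $P \times P$.

The element $s := (t,t)$ of $B \times B$ normalises $\bar Q$, and \eqref{eq:shift} shows that $\bar\psi(w^s) = -\bar\psi(w)$ for all $w \in \bar Q$. Therefore, $\bar\psi$ extends to an epimorphism from $\bar Q \rtimes \langle s \rangle$ onto $D_{2p^2}$ that maps $s$ to a reflection.
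\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dihedral}]
Part \ref{dih2} is Proposition \ref{prop:metabelian}. Let $x := (e_0,0)Y$. Then $z = x^p$, and the conjugates of $x$ under $\langle t \rangle$ generate $P$ modulo $\langle z \rangle$. Hence $B = \langle x, t \rangle$. Moreover, $B'' \le \langle z \rangle$. Part \ref{dih1} now follows from Propositions \ref{prop:notsection} and \ref{prop:section}, since \ref{dih2} shows that $B$ cannot be metabelian.
\end{proof}

We now turn to finite $p$-groups, with $p$ an arbitrary prime. In this case, we alter the power structure of the group while keeping its commutators, i.e., we pass to a suitable isoclinic group.

\begin{prop}
\label{prop:pgroup}
Let $D$ be a non-abelian finite $p$-group. Then there are a finite $p$-group $B$ and a cyclic $p$-group $C$ such that $D$ is a section of $B \times C$, but not of $B$.
\end{prop}

\begin{proof}
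Let $e$ be the exponent of $D$, let $C = \langle c \rangle$ have order $pe$, and let $z \in D' \cap Z(D)$ have order $p$. Choose an epimorphism $\chi : D \to \Z/p\Z$ whose kernel $D_0$ contains $Z(D)$. Let $Y$ be the central subgroup $\langle (z,c^{-e}) \rangle$ of $D \times C$, and set
\[ \hat B := (D \times C)/Y \quad \text{and} \quad B := \{(x,c^i) \mid \chi(x) \equiv i \ (\mathrm{mod}\ p)\}/Y. \]
Since $Y$ meets $D$ and $C$ trivially, we can identify these groups with their images in $\hat B$. Then $c^e = z$, and $\hat B = BC$ with $C$ central. Hence $B' = \hat B' = D'$, and $\hat B$ is a quotient of $B \times C$. In particular, $D$ is a section of $B \times C$.

Suppose that $H/L \cong D$, with $L \trianglelefteq H \le B$. Then $|H' : H' \cap L| = |D'| = |B'|$, and so $B' \cap L = 1$. Thus $z \notin L$. On the other hand, if $xc^i \in H$, with $x \in D$ and $\chi(x) \equiv i \pmod p$, then $L$ contains $(xc^i)^e = z^i$. Hence $p$ divides $i$, and it follows that $H$ lies in $B_0 := D_0 \langle c^p \rangle$. The index of the centre cannot increase on passing to a section, and so
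\[ |D : Z(D)| \le |B_0 : Z(B_0)| \le |D_0 : Z(D)|. \]
This is impossible, as $D_0 < D$.
\end{proof}

A non-cyclic abelian $p$-group is a direct product of two smaller groups. Thus Theorem \ref{thm:pgroups} follows from Propositions \ref{prop:positive} and \ref{prop:pgroup}.

\section{Quotients of hyperbolic groups}
\label{sec:hyperbolic}

The groups in Theorem \ref{thm:construction} will be obtained by repeatedly adding relations to a hyperbolic group, a method that originates with Gromov \cite{gromov} and Ol'shanskii \cite{olshanskii}. In this section, we prepare the tools required for a single step of this process. We assume familiarity with the basic theory of hyperbolic groups.

Recall that a subgroup $P$ of a group $G$ is \emph{malnormal} (respectively, \emph{almost malnormal}) if $P \cap gPg^{-1}$ is trivial (respectively, finite) for each $g \in G \setminus P$. A finitely generated subgroup of a hyperbolic group is \emph{quasiconvex} if and only if it is quasi-isometrically embedded. Recall also that a torsion-free virtually cyclic group is cyclic. We write $\ncl{N}$ for the normal closure in $G$ of a subset $N$.

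The first theorem that we need concerns group-theoretic Dehn filling. By a result of Bowditch \cite[Theorem 7.11]{bowditch}, its hypotheses imply that $G$ is hyperbolic relative to $P$. Parts \ref{fill1} and \ref{fill2} are then due to Osin \cite[Theorem 1.1, Corollary 1.2]{osin}, and part \ref{fill3} is proved by Groves and Manning \cite[\S4]{GM}.

\begin{thm}
\label{thm:filling}
Let $P$ be an almost malnormal quasiconvex subgroup of a hyperbolic group $G$. Then there is a finite set $\mathcal{F} \subseteq P \setminus \{1\}$ such that the following hold for each $N \trianglelefteq P$ with $N \cap \mathcal{F} = \varnothing$:
\begin{enumerate}[label={(\roman*)}]
\item \label{fill1} $P \cap \ncl{N} = N$;
\item \label{fill2} if $P/N$ is hyperbolic, then so is $G/\ncl{N}$; and
\item \label{fill3} if $G$ and $P/N$ are torsion-free, then so is $G/\ncl{N}$.
\end{enumerate}
\end{thm}

The next theorem supplies subgroups to which Theorem \ref{thm:filling} applies. Part \ref{free1} is due to Kapovich \cite[Theorem C]{kapovich}, while part \ref{free2} is a special case of a theorem of Maher and Sisto \cite[Theorem 5]{MS}.

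\begin{thm}
\label{thm:free}
Let $C$ be a torsion-free hyperbolic group.
\begin{enumerate}[label={(\roman*)}]
\item \label{free1} Each non-cyclic subgroup of $C$ contains a free group of rank $2$ that is malnormal and quasiconvex in $C$.
\item \label{free2} Let $\mu$ be a symmetric probability measure on $C$ with finite support. Suppose that this support generates a non-cyclic group, and contains a generator of a maximal cyclic subgroup of $C$. Let $a_n$ and $b_n$ be the positions at time $n$ of two independent $\mu$-random walks. Then, with probability tending to $1$ as $n \to \infty$, the elements $a_n$ and $b_n$ freely generate a malnormal quasiconvex subgroup of $C$.
\end{enumerate}
\end{thm}

The conclusion in \cite{MS}, for the action of $C$ on a Cayley graph, is that $P := \langle a_n, b_n \rangle$ is free on these generators, quasi-isometrically embedded and \emph{geometrically separated}. The last property implies that, for $g \in C \setminus P$, any bounded neighbourhoods of $P$ and $gP$ have bounded intersection. Each element of $P \cap gPg^{-1}$ lies within distance $|g|$ of $gP$, and so this subgroup is finite, and hence trivial. Thus $P$ is malnormal, as stated.

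\begin{lem}
\label{lem:pair}
Let $S$ be a finitely generated group, and let $\varphi$ be a nontrivial homomorphism from $S$ to a finite group. Additionally, let $\theta$ be a homomorphism with non-cyclic image from $S$ to a torsion-free hyperbolic group $C$. Then there are elements $a, b \in S$ such that $\varphi(a) \ne 1$, and such that $\theta(a)$ and $\theta(b)$ freely generate a malnormal quasiconvex subgroup of $C$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:free}\ref{free1}, there is an element $s \in S$ such that $\theta(s)$ belongs to a basis of a malnormal free subgroup of $C$. Each cyclic subgroup containing $\theta(s)$ lies in this free subgroup, by malnormality, and so $\langle \theta(s) \rangle$ is a maximal cyclic subgroup of $C$.

Let $\nu$ be the uniform measure on a finite symmetric generating set of $S$ that contains $1$ and $s$, and let $a_n$ and $b_n$ be the positions of two independent $\nu$-random walks on $S$. The walk $\varphi(a_n)$ on the finite group $\varphi(S)$ is irreducible and aperiodic, and so the probability that $\varphi(a_n) \ne 1$ tends to $1 - 1/|\varphi(S)| \ge 1/2$. Furthermore, Theorem \ref{thm:free}\ref{free2} applies to the image of $\nu$ under $\theta$. Hence, for large $n$, the pair $(a_n,b_n)$ has both required properties with positive probability.
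\end{proof}

Finally, we choose the relation that will be added. The facts from small cancellation theory used in the following proof can be found in \cite[Ch.~V]{LS}.

\begin{lem}
\label{lem:relator}
Let $P$ be the free group on $\{a,b\}$, and let $\mathcal{F}$ be a finite subset of $P \setminus \{1\}$. Suppose that $\varphi$ is a homomorphism from $P$ to a finite group $X$, with $\varphi(a) \ne 1$. Then there is a normal subgroup $N$ of $P$ such that $N \cap \mathcal{F} = \varnothing$, the quotient $P/N$ is torsion-free and hyperbolic, and $\varphi(N) \ne 1$.
\end{lem}

\begin{proof}
Let $e := |X|$, and let $N$ be the normal closure of
\[ r := a\, b^{e} a^{e} b^{2e} a^{e} b^{3e} \cdots a^{e} b^{ke}, \]
where $k$ is large. Then $\varphi(r) = \varphi(a) \ne 1$. The word $r$ is positive, and the maximal powers of $b$ in it have distinct lengths. Hence $r$ is not a proper power, and no piece of $r$ contains a subword $ab^{i}a$ with $i > 0$, or the inverse of such a word. Each piece therefore has length at most $(2k+1)e$, whereas $|r| > k(k+1)e/2$. Thus $r$ satisfies the condition $C'(1/6)$ for large $k$, and so $P/N$ is torsion-free and hyperbolic. By Greendlinger's Lemma, each nontrivial element of $N$ has length greater than $|r|/2$. Hence $N \cap \mathcal{F} = \varnothing$ for large $k$.
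\end{proof}

\section{Eliminating finite sections}
\label{sec:main}

We are now ready to construct the groups in Theorem \ref{thm:construction}. For this, we fix the following objects:
\begin{itemize}
\item $D$ is a finite group, and $M$ is an abelian normal subgroup of $D$;
\item $\mathcal{S}$ is the class of finite groups that are sections of $D/M$, or of $M \rtimes_x \Z$ for some $x \in D$;
\item $F$ is a free group of finite rank, with an epimorphism $\rho : F \to D$;
\item $W := M_1 \times M_2$, where each $M_j$ is a copy of $M$ on which $F$ acts via $\rho$;
\item $\Gamma := W \rtimes F$; and
\item $\pi : \Gamma \to D$ is the map $(m_1,m_2)f \mapsto m_1 m_2 \rho(f)$.
\end{itemize}
Since $M$ is abelian, $\pi$ is an epimorphism, and each $g \in \Gamma$ acts on $M_1$ and on $M_2$ as $\pi(g)$ acts on $M$. In particular, $\ker \pi$ centralises $W$. Note also that $\pi(M_1) = \pi(M_2) = M$.

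Observe that $D$ is a section of $\Gamma/M_1 \times \Gamma/M_2$. Our aim is to add relations to $\Gamma$ that preserve this fact, but that destroy all finite sections of the two factors that lie outside $\mathcal{S}$.

\begin{defn}
\label{def:admissible}
A normal subgroup $R$ of $\Gamma$ is \emph{admissible} if:
\begin{enumerate}[label={(\roman*)}]
\item $R \le \ker \pi$;
\item $R \cap W = 1$; and
\item $\Gamma/RW$ is torsion-free and hyperbolic.
\end{enumerate}
An \emph{obstruction} is a pair $(H,L)$, where $H$ is a finitely generated subgroup of $\Gamma$, and $L$ is a normal subgroup of finite index in $H$ that contains $M_1$ or $M_2$ and satisfies $H/L \notin \mathcal{S}$.
\end{defn}

The trivial subgroup is admissible, as $\Gamma/W$ is free. The next proposition shows that any one obstruction can be removed.

\begin{prop}
\label{prop:step}
Let $R$ be an admissible subgroup of $\Gamma$, and let $(H,L)$ be an obstruction. Then there is an admissible subgroup $R^* \ge R$ such that $H \cap R^* \not\le L$.
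\end{prop}

\begin{proof}
We may assume that $H \cap R \le L$. Let $G := \Gamma/R$, identify $W$ with its image in $G$, and let $\theta$ be the natural map from $G$ to the torsion-free hyperbolic group $C := G/W$. We also write $\pi$ for the induced epimorphism $G \to D$, and we let $K$ be its kernel. Let $J := HR/R$ and $X := H/L$. Then the natural map $H \to X$ induces an epimorphism $\varphi : J \to X$, and $M_j \le \ker \varphi$ for some $j \in \{1,2\}$. The subgroup $S := J \cap K$ has finite index in $J$, and so it is finitely generated. We will show that Lemma \ref{lem:pair} applies to the restrictions of $\varphi$ and $\theta$ to $S$.

As $M_j \le J$ and $\pi(M_j) = M$, we have $J \cap \pi^{-1}(M) = SM_j$. Hence $J/SM_j$ embeds in $D/M$. If $\varphi(S)$ were trivial, then $X$ would be a quotient of $J/SM_j$, and so would lie in $\mathcal{S}$. Thus $\varphi(S) \ne 1$.

Next, suppose that $\theta(J)$ is cyclic. Then $J \le W\langle g \rangle$, where either $g = 1$ or $\theta(g)$ has infinite order. Hence $J/M_j$ embeds in $M \rtimes_{\pi(g)} \Z$, and again $X \in \mathcal{S}$, a contradiction. Therefore, the torsion-free group $\theta(J)$ is not cyclic, and neither is its finite index subgroup $\theta(S)$.

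By Lemma \ref{lem:pair}, there are elements $a, b \in S$, with $\varphi(a) \ne 1$, whose images freely generate a malnormal quasiconvex subgroup of $C$. Then $P := \langle a, b \rangle$ is free on $\{a,b\}$, and $P \cap W = 1$. Since $P \le K$, the group $P$ centralises $W$, and so
\[ \theta^{-1}(\theta(P)) = P \times W. \]
The kernel of $\theta$ is finite, and so $\theta$ is a quasi-isometry. It follows that $G$ is hyperbolic, and that $P \times W$ is almost malnormal and quasiconvex in $G$.

Now apply Theorem \ref{thm:filling} to each of the pairs $(G, P \times W)$ and $(C, \theta(P))$, to obtain finite sets $\mathcal{F}_1$ and $\mathcal{F}_2$. By Lemma \ref{lem:relator}, there is a normal subgroup $N$ of $P$ such that $N \cap \mathcal{F}_1$ and $\theta(N) \cap \mathcal{F}_2$ are empty, $P/N$ is torsion-free and hyperbolic, and $\varphi(N) \ne 1$. Note that $N$ is normal in $P \times W$. Let $R^*$ be the preimage in $\Gamma$ of the normal closure $\ncl{N}$ of $N$ in $G$.

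As $N \le K$, we have $R^* \le \ker \pi$. Theorem \ref{thm:filling}\ref{fill1}, applied in $G$, gives
\[ W \cap \ncl{N} = W \cap N = 1, \]
and so $R^* \cap W = 1$. Additionally, $\Gamma/R^*W$ is the quotient of $C$ by the normal closure of $\theta(N)$. This quotient is hyperbolic and torsion-free, by Theorem \ref{thm:filling}\ref{fill2}--\ref{fill3}. Hence $R^*$ is admissible. Finally, $N \le J$ and $\varphi(N) \ne 1$, and therefore $H \cap R^* \not\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
The countable group $\Gamma$ has countably many finitely generated subgroups, and both entries of an obstruction are such subgroups. We can therefore list the obstructions as $(H_1,L_1), (H_2,L_2), \ldots$. By Proposition \ref{prop:step}, there is a chain $1 = R_0 \le R_1 \le \cdots$ of admissible subgroups such that $H_i \cap R_i \not\le L_i$ for each $i \ge 1$. Let $R$ be the union of this chain. Then $R \le \ker \pi$ and $R \cap W = 1$. We define the finitely generated groups
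\[ A := \Gamma/RM_1 \quad \text{and} \quad B := \Gamma/RM_2. \]
The images of $M_1$ and $M_2$ in $\Gamma/R$ intersect trivially, and so $\Gamma/R$ embeds in $A \times B$. As $D$ is a quotient of $\Gamma/R$, it is a section of $A \times B$.

Now let $X$ be a finite section of $A$ or of $B$. Then $X \cong \tilde H/\tilde L$, where $RM_j \le \tilde L \trianglelefteq \tilde H \le \Gamma$ for some $j \in \{1,2\}$. Let $H$ be the subgroup generated by $M_j$ and a transversal for $\tilde L$ in $\tilde H$, and let $L := H \cap \tilde L$. Then $H$ is finitely generated, $M_j \le L$ and $H/L \cong X$. Since $H \cap R \le L$, the pair $(H,L)$ is not an obstruction. Hence $X \in \mathcal{S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The groups described in the theorem are prime by Proposition \ref{prop:positive}. Conversely, let $D$ be prime. We saw in \S\ref{sec:intro} that $D$ is monolithic, and we may assume that its monolith $M$ is abelian. The group $D$ is a section of one of the groups $A$ and $B$ from Theorem \ref{thm:construction}, and it is too large to be a section of $D/M$. Hence $D$ is a section of $M \rtimes_x \Z$ for some $x \in D$. It follows that $D$ has a normal subgroup $L$ such that $|L| \le |M|$ and $D/L$ is cyclic. Every nontrivial normal subgroup of $D$ contains $M$, and so $L \in \{1,M\}$. In either case, $D/M$ is cyclic.
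\end{proof}

We end by recording one further consequence of Theorem \ref{thm:construction}, and one question that our results leave open.

\begin{rem}
Let $D := D_8$ and $M := Z(D)$. Then $D/M$ and each group $M \rtimes_x \Z$ are abelian. Hence there are two finitely generated groups, all of whose finite sections are abelian, whose direct product has a non-abelian finite section.

The use of infinite groups in Theorem \ref{thm:main} cannot be avoided, since $D_{18}$ is prime for the class of finite groups \cite{VS}. Theorem \ref{thm:pgroups} shows that the two notions of primeness agree for $p$-groups, but we do not know a description of all groups that are prime for the class of finite groups.
\end{rem}

\end{document}
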